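\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cZ{\mathcal Z}

\begin{document}

\title[Natural extensions via sliced Hofbauer towers]{Natural extensions for piecewise affine maps via sliced Hofbauer towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We slice the Hofbauer tower along unstable directions and obtain a piecewise affine Markov model of the natural extension for every absolutely continuous invariant measure of every piecewise affine map. For these systems this removes liftability, and all the other hypotheses, from a theorem of Bruin and Kalle.
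\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a map preserving a probability measure $\mu$ on a space $X$. The natural extension of $(X,\mu,T)$ is the smallest invertible system that has it as a factor. Rohlin \cite{Roh} realised it as the shift on the space of two-sided orbits and proved that it is unique up to isomorphism. A finite-dimensional model often shows more. For the doubling map one can take the baker's map, and for $\beta$-transformations there is a model on a stack of rectangles whose heights display the invariant density \cite{DKS}.

Bruin and Kalle \cite[Theorem 2]{BK} turned these examples into a general construction. They thicken every level of the Hofbauer tower to a \emph{rug}, and extend the map so that each part of a rug goes onto a strip running across another rug. They require a measure with piecewise constant Jacobian, a partition that generates in forward time, ergodicity and negligible boundaries. Above all, the measure has to be \emph{liftable} to the tower.

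A simple map that is left out is
\begin{equation}\label{e:basic}
T(x,y)=(2x,\ y+\alpha) \pmod 1,\qquad \alpha\notin\mathbb Q.
\end{equation}
Lebesgue measure meets the other requirements, but it does not lift. No countable family of rugs can work, because an ergodic countable state Markov chain has no irrational rotation as a factor. Still, the rugs are easy to find: one puts them over horizontal segments.

Even when liftability holds, it can be hard to verify. For interval maps positive entropy is enough \cite{Hof,Kel}. In higher dimensions Keller \cite{Kel} and Buzzi \cite{Buz} ask that the entropy exceed a quantity attached to the boundary of the partition; see also \cite{PSZ}. For uniformly expanding piecewise affine maps, \cite[Proposition 3]{BK} lifts Lebesgue measure by using the bounded invariant density found by Tsujii \cite{Tsu}. Without uniform expansion, the theory of maps with singularities \cite{KS,ADL} assumes that the logarithm of the distance to the singular set is integrable, or something stronger. This can fail for an absolutely continuous invariant measure of a piecewise affine map (Example~\ref{ex:fast}).

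In this paper we show that what happens for \eqref{e:basic} happens in general. Let $T$ be piecewise affine with finitely many polyhedral pieces in $\R^d$, and let $\mu$ be \emph{any} absolutely continuous invariant probability measure. Theorem~\ref{t:main} says that the natural extension is a system of rugs over the unstable slices of the Hofbauer levels. The slices are polyhedral, the measure on each rug is normalised volume, and the map is piecewise affine and Markov. Liftability, expansion, ergodicity, a generating partition and regularity of the density are not assumed. The slices are whole levels exactly when all Lyapunov exponents are positive, and for generating partitions this is equivalent to liftability.

The method also applies to singular measures. Every ergodic measure lifts to the sliced tower. It lifts to the ordinary tower if its exponents $\chi_1\ge\dots\ge\chi_d$ are positive and its entropy exceeds $\chi_1+\dots+\chi_{d-1}$, and this threshold is sharp. Finally, we recover the theorem of Bruin and Kalle in its general, non-affine setting without their ergodicity and boundary assumptions.

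The new step is Lemma~\ref{l:escape}. It avoids all estimates on the distance to the discontinuities by using the affine hull of the conditional measure given the past. The idea of losing a fixed proportion of mass near a hyperplane at many scales is familiar from self-similar measures \cite{KLW}. The entropy arguments that follow it are affine counterparts of arguments of Ruelle \cite{Rue}, Ledrappier \cite{Led} and Ledrappier and Young \cite{LY}. The stacking of strips comes from \cite{Bose,BK}.

Section~\ref{s:constr} contains the construction and the main theorem, and Section~\ref{s:bern} derives Bernoulli properties. Sections~\ref{s:int} and~\ref{s:ex} give examples.

\section{The Construction}\label{s:constr}

We first describe the maps and the towers. Then we lift the measure, show that the lift is uniform on each slice, and build the rugs.

\subsection{The class of transformations}
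Let $\cZ=\{Z_1,\dots,Z_N\}$ be a Borel partition of a bounded set $X\subset\R^d$, and let $T:X\to X$ be a Borel map that is injective on each $Z_j$. Invariant measures are always Borel probability measures. We work in two settings.

The map $T$ is \emph{piecewise affine} if every $Z_j$ is polyhedral and $T$ agrees on $Z_j$ with an invertible affine map $T_jx=A_jx+b_j$. Here \emph{polyhedral} means obtained from finitely many half-spaces by unions, intersections and complements. An absolutely continuous invariant measure charges neither the boundaries of the pieces nor a piece with singular $A_j$. So if $T$ is undefined or degenerate there, one can redefine it there as the identity.

In the second setting $T$ need not be affine. A \emph{reference measure} is a Borel probability measure $m$ on $X$ with the following two properties, labelled as in \cite{BK}.
\begin{itemize}
\item[(c3)] The partitions $T^{-n}\cZ$, $n\ge0$, generate the Borel sets modulo $m$.
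\item[(c4)] There are $s_j>0$ with $m(TA)=s_j\,m(A)$ for all Borel sets $A\subset Z_j$.
\end{itemize}

For an invariant measure $\mu$ we write $(\Omega,P,\sigma)$ for Rohlin's model. Thus $\Omega$ consists of the orbits $\omega=(x_n)_{n\in\Z}$, the map $\sigma$ is the shift, and $P$ is the unique $\sigma$-invariant measure under which $x_0$ has law $\mu$. The symbol $a_n$ is defined by $x_n\in Z_{a_n}$, and $\cP_n$ is the $\sigma$-algebra generated by the $a_i$ with $i<n$.

\subsection{The Hofbauer tower and its slices}
For a word $w=w_0\cdots w_n$ put
\[
Z_w=\bigcap_{i=0}^nT^{-i}Z_{w_i},\qquad D_w=T^nZ_w\subset Z_{w_n}.
\]
The $Z_w$ are the \emph{cylinders} and the non-empty $D_w$ are the \emph{levels}. We fix an enumeration of the levels. The \emph{Hofbauer tower} consists of the pairs $(x,D)$ with $D$ a level and $x\in D$. It carries the map $\hat T(x,D)=(Tx,TD\cap Z_j)$, where $Tx\in Z_j$. Given a reference measure, one can discard the null levels and identify levels that agree modulo $m$. We call the result the \emph{reduced tower}; it is the one used in \cite{BK}. For its levels, $m_D$ denotes the normalised restriction of $m$ to $D$.

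The past of an orbit selects the levels $D_n(\omega)=D_{a_{-n}\cdots a_0}$. They satisfy
\begin{equation}\label{e:Dn}
x_0\in D_{n+1}(\omega)\subset D_n(\omega),\qquad D_{n+1}(\sigma\omega)=TD_n(\omega)\cap Z_{a_1}.
\end{equation}

Now let $T$ be piecewise affine. A \emph{slice} is a set $S=V\cap D$, where $D$ is a level, $V$ is an affine subspace, and $S$ has non-empty interior in $V$. Write $|S|$ for its volume in $V$, with $|S|=1$ for a point, and $m_S$ for normalised volume on $S$. We represent $S$ by $(V,D)$ with the first possible $D$. This makes the set of slices a standard Borel space. The pairs $(x,S)$ with $x\in S$ form the \emph{sliced tower}.

For two slices of the same dimension, or two reduced levels, write $S\to S'$ if $S'=TS\cap Z_j$ for some $j$. A predecessor $(V,D)$ of $(V',D')$ is determined by $D$, because $V=T_i^{-1}V'$ when $D\subset Z_i$. Hence the predecessors of $S'$ are countable in number and are ordered by our enumeration.

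\begin{definition}
Let $\omega\mapsto S(\omega)$ be a measurable map into the slices or into the reduced levels, and put $S_n=S\circ\sigma^n$. It is a \emph{lift} of $\mu$ if almost surely $x_0\in S_0$ and $S_0\to S_1$. It is a \emph{Markov lift} if, in addition, the conditional law of $x_0$ given $(S_n)_{n\le0}$ is $m_{S_0}$.
\end{definition}

\subsection{Lifting measures to the Hofbauer tower}
Put $\iota(x)=(x,Z_j)$ for $x\in Z_j$. A probability measure $\lambda$ on $X$ is \emph{liftable} if the averages
\[
\hat\lambda_n=\frac1n\sum_{i=0}^{n-1}(\hat T^i\circ\iota)_*\lambda
\]
converge in total variation. For $\lambda=m$ the averages have constant density on each level \cite[Lemma 2]{BK}, so this is the same as vague convergence to a probability measure, which is the hypothesis of \cite[Theorem 2]{BK}. We call the averages \emph{tight} if for each $\varepsilon>0$ some finite set of levels has mass at least $1-\varepsilon$ for all of them.

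The next lemma expresses the point of view of \cite{Hof,Buz}. It holds for the Hofbauer tower and, when $\mu\ll m$, for the reduced tower.

\begin{lemma}\label{l:lift}
For an invariant measure $\mu$ the following are equivalent: $\mu$ is liftable; its averages are tight; almost surely $D_n(\omega)$ is eventually equal to a level $D_\infty(\omega)$. In that case the averages converge to the law of $(x_0,D_\infty)$.
\end{lemma}

\begin{proof}
Since $\hat T^n\iota(x_{-n})=(x_0,D_n(\omega))$, the measure $(\hat T^n\circ\iota)_*\mu$ is the law of $(x_0,D_n)$. So the third condition gives convergence to the stated limit, and convergence gives tightness. A decreasing sequence that is not eventually constant leaves every finite set of levels for good. If this has positive probability, then the averages are not tight.
\end{proof}

\begin{proposition}\label{p:ref}
Let $m$ be a reference measure, and use the reduced tower.
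\begin{itemize}
\item[(i)] If $\mu\ll m$ is invariant and liftable, then the conditional law of $x_0$ given $\cP_1$ is $m_{D_\infty}$. In particular, $D_\infty$ is a Markov lift.
\item[(ii)] If $m$ is liftable with limit $\hat m$, then the projection $\mu$ of $\hat m$ to $X$ is as in {\rm(i)}, and $\hat m$ is the law of $(x_0,D_\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $g=d\mu/dm$, and let $g_n$ be its conditional expectation under $m$ on the cylinders $Z_{w_0\cdots w_n}$. By (c4), $T^n$ sends the normalised restriction of $m$ to $Z_w$ to $m_{D_w}$. Hence, for bounded Borel $f$,
\[
\Big\|\mathbb E\big(f(x_0)\mid a_{-n},\dots,a_0\big)-\int f\,dm_{D_n}\Big\|_{L^1(P)}\le\|f\|_\infty\|g-g_n\|_{L^1(m)}.
\]
The right-hand side tends to $0$ by (c3). Martingale convergence and Lemma~\ref{l:lift} give the claim.

(ii) The limit $\hat m$ is $\hat T$-invariant, so $\mu$ is invariant, and $\mu\ll m$ by (c4). Up to an arbitrarily small mass, $\mu$ is bounded by a multiple of $m$. Its averages are therefore tight, and $\mu$ is liftable.

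Let $(x_n,D^{(n)})_{n\in\Z}$ be a stationary $\hat T$-orbit with marginal $\hat m$. Then $\omega=(x_n)$ has law $P$. For every $i\ge0$ we have $D^{(n)}=T^i(D^{(n-i)}\cap Z_{a_{n-i}\cdots a_n})$. Thus, modulo $m$,
\[
D^{(n)}\subset D_\infty(\sigma^n\omega)\subset T^nZ_{a_0\cdots a_n}\qquad(n\ge0),
\]
and (c4) gives
\[
1\ge\frac{m(D^{(n)})}{m(D_\infty(\sigma^n\omega))}\ge\frac{m(D^{(0)}\cap Z_{a_0\cdots a_n})}{m(Z_{a_0\cdots a_n})}.
\]
As $x_0\in D^{(0)}$ and there are countably many levels, the last quotient tends to $1$ almost surely, by (c3) and martingale convergence. The middle quotient is stationary, so it equals $1$. Hence $D^{(0)}=D_\infty$.
\end{proof}

\subsection{Lifting measures to the sliced tower}\label{ss:sliced}
In this subsection $T$ is piecewise affine and $\mu$ is an arbitrary ergodic measure. Let $\chi_1\ge\dots\ge\chi_d$ be the Lyapunov exponents of $A^{(n)}=A_{a_{n-1}}\cdots A_{a_0}$, and let $u$ be the number of positive ones. Put
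\[
E^u(\omega)=\Big\{v:\ \limsup_{n\to\infty}\frac1n\log\|A_{a_{-n}}^{-1}\cdots A_{a_{-1}}^{-1}v\|<0\Big\},\qquad U(\omega)=x_0+E^u(\omega).
\]
The space $E^u$ is $\cP_0$-measurable, and $U(\sigma\omega)=T_{a_0}U(\omega)$. By Oseledets' theorem, $\dim E^u=u$, the cocycle restricted to $E^u$ has exponents $\chi_1,\dots,\chi_u$, and the cocycle induced on $\R^d/E^u$ has no positive exponent. Let $C_w$ be the convex hull of $Z_w$. Since $X$ is bounded and $\|(A^{(n)}|_{E^u})^{-1}\|\to0$, almost surely
\begin{equation}\label{e:shrink}
\operatorname{diam}\big(U(\omega)\cap C_{a_0\cdots a_n}\big)\to0.
\end{equation}

Let $\cF_n$ be generated by $\cP_n$ and $U\circ\sigma^n$. As the $T_j$ are invertible, $\cF_{n+1}$ is generated by $\cF_n$ and $a_n$. Let $\mu_\omega$ be the conditional law of $x_0$ given $\cF_0$, and let $V(\omega)$ be the affine hull of its support. This subspace is determined by the mean and covariance of $\mu_\omega$, so it is $\cF_0$-measurable. Almost surely $x_0\in V(\omega)\subset U(\omega)$.

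The $\cF_1$-measurable subspace $T_{a_0}V(\omega)$ contains $x_1$, and therefore contains $V(\sigma\omega)$. So $\dim V$ does not increase along orbits. By ergodicity it equals a constant $k\le u$, and
\[
V(\sigma\omega)=T_{a_0}V(\omega).
\]

\begin{lemma}\label{l:escape}
Let $L(\omega)\subsetneq V(\omega)$ be an $\cF_0$-measurable affine subspace, possibly empty, and let
\[
B_n=\{\omega:\ L(\omega)\cap C_{a_0\cdots a_n}\ne\emptyset\}.
\]
Then almost surely $x_0\notin L(\omega)$, and $\sigma^{-n}\omega\in B_n$ for only finitely many $n$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. For an integer $r\ge0$ and a rational $\delta\in(0,1)$, let $G_{r,\delta}$ be the set of $\omega$ such that
\[
\sum_{w=w_0\cdots w_r:\ C_w\cap L'=\emptyset}\mu_\omega(Z_w)\ge\delta
\quad\text{for every affine subspace }L'\subsetneq V(\omega).
\]
This is a semialgebraic condition on $V(\omega)$ and finitely many numbers $\mu_\omega(Z_w)$, so $G_{r,\delta}\in\cF_0$.

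Almost every $\omega$ lies in one of these sets. Indeed, take $k+1$ affinely independent points in the support of $\mu_\omega$. There is $\varepsilon>0$ such that each non-empty $L'$ is at distance more than $2\varepsilon$ from one of them. Choose $\delta$ so that the $\varepsilon$-balls around these points all have $\mu_\omega$-measure at least $2\delta$. By \eqref{e:shrink}, for large $r$ the cylinders with $\operatorname{diam}(V(\omega)\cap C_w)\ge\varepsilon$ have total $\mu_\omega$-measure less than $\delta$. Then $\omega\in G_{r,\delta}$. So we can fix $G=G_{r,\delta}$ with $P(G)=2\gamma>0$.

The events $B_n$ decrease, and $B_n\in\cF_{n+1}$. On $B_{i+r}$ the set $C_{a_i\cdots a_{i+r}}$ meets $T_{a_{i-1}}\cdots T_{a_0}L(\omega)$, which is an $\cF_i$-measurable proper affine subspace of $V(\sigma^i\omega)$. Hence
\begin{equation}\label{e:loss}
P(B_{i+r}\mid\cF_i)\le1-\delta\quad\text{on }\sigma^{-i}G.
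\end{equation}
Let $\tau_1$ be the first $i\ge0$ with $\sigma^i\omega\in G$, and let $\tau_{j+1}$ be the first such $i>\tau_j+r$. These stopping times are almost surely finite, and $B_{\tau_j+r}\cap\{\tau_{j+1}=i\}\in\cF_i$. By \eqref{e:loss} and induction,
\[
P(B_{\tau_j+r})\le(1-\delta)^j.
\]
Since $\{x_0\in L\}\subset\bigcap_nB_n$, the first assertion follows.

Let $M_n$ be the event that $\sigma^i\omega\in G$ for at least $\gamma n$ integers $i\in[0,n-r]$. On $M_n$ we have $\tau_j+r\le n$ for $j=\lceil\gamma n/(r+1)\rceil$. Thus
\[
P(B_n\cap M_n)\le(1-\delta)^{\gamma n/(r+1)}.
\]
By invariance of $P$ and the Borel--Cantelli lemma, almost surely $\sigma^{-n}\omega\in B_n\cap M_n$ only finitely often. By the ergodic theorem for $\sigma^{-1}$, almost surely $\sigma^{-n}\omega\in M_n$ for all large $n$. This proves the second assertion.
\end{proof}

\begin{proposition}\label{p:slice}
Almost surely the sequence $V(\omega)\cap D_n(\omega)$ is eventually equal to a slice $S(\omega)$ of dimension $k$. The map $S$ is a lift of $\mu$.
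\end{proposition}

\begin{proof}
For a hyperplane $H$ put $L_H=V\cap H$ if $V\not\subset H$, and $L_H=\emptyset$ otherwise. Lemma~\ref{l:escape} applies to $L_H$. Choose a finite family $\mathcal H$ of hyperplanes whose open and closed half-spaces define all the polyhedral sets $TZ_j$.

Suppose that $V(\omega)\cap D_{n+1}(\omega)\ne V(\omega)\cap D_n(\omega)$, and put $w=a_{-n}\cdots a_0$. We have
\[
D_n(\omega)=T^nZ_w,\qquad D_{n+1}(\omega)=T^n(Z_w\cap TZ_{a_{-n-1}}).
\]
So $V(\sigma^{-n}\omega)\cap Z_w$ contains a point outside $TZ_{a_{-n-1}}$. It also contains $x_{-n}$, which is inside. The segment joining these points meets some $H\in\mathcal H$ without being contained in it. Hence $L_H(\sigma^{-n}\omega)$ meets $C_w$. By Lemma~\ref{l:escape} this happens for only finitely many $n$.

The levels are defined by countably many hyperplanes. By the first assertion of Lemma~\ref{l:escape}, almost surely each of these either contains $V(\omega)$ or misses $x_0$. So $x_0$ is an interior point of $S(\omega)$ in $V(\omega)$, and $S(\omega)$ is a slice. Finally, $S_0\to S_1$ follows from \eqref{e:Dn}.
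\end{proof}

It remains to find $k$. Write $h=h_\mu(T,\cZ)=H(a_0\mid\cP_0)$. We first show that knowing $U$ does not help to predict the symbols.

\begin{lemma}\label{l:neutral}
For all $n\ge1$ we have $H(a_0,\dots,a_{n-1}\mid\cF_0)=nh$.
\end{lemma}

\begin{proof}
By the chain rule and $\cP_0\subset\cF_0$, it is enough to prove $h\le H(a_0\mid\cF_0)$. Let $z_i$ be the point of $U(\sigma^i\omega)$ closest to the origin. It is bounded, and $\cF_i$ is generated by $\cP_i$ and $z_i$. Given $\cP_i$ with $i\ge0$, the point $z_i$ is an affine function of $z_0$. Its Lipschitz constant $K_i$ is the norm of the map induced by $A^{(i)}$ on $\R^d/E^u$. Hence $e^{-\delta n}\max_{i<n}K_i\to0$ almost surely, for each $\delta>0$.

Fix $\delta>0$ and a grid $\cQ$ of cubes whose faces are null for the law of $z_0$. Let $c_n$ be the cube containing $z_0$ in a grid of mesh $e^{-\delta n}$. Then $H(c_n)\le d\delta n+O(1)$. For $i<n$, the data $\cP_i$ and $c_n$ locate $z_i$ within distance $\sqrt d\,e^{-\delta n}K_i$. Since $z_i$ has the same law as $z_0$, they determine the cube $\cQ(z_i)$ with an error probability that tends to $0$ as $n\to\infty$, uniformly in $i<n$. Only finitely many cubes occur, so Fano's inequality gives
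\[
\max_{i<n}H\big(\cQ(z_i)\mid\cP_i,c_n\big)\to0.
\]
Consequently
\[
nh\le H(c_n)+\sum_{i<n}H(a_i\mid\cP_i,c_n)\le d\delta n+nH\big(a_0\mid\cP_0,\cQ(z_0)\big)+o(n).
\]
Divide by $n$ and let $n\to\infty$, then $\delta\to0$. Finally let $\cQ$ run through a generic translate of the dyadic grids. Then $H(a_0\mid\cP_0,\cQ(z_0))$ decreases to $H(a_0\mid\cF_0)$.
\end{proof}

\begin{lemma}\label{l:ruelle}
We have $h\le\chi_1+\dots+\chi_k$.
\end{lemma}

\begin{proof}
Fix $n$ and a dyadic grid $\cQ$. Put $Q_i=\cQ(x_{in})$ and $\alpha_i=(a_{in},\dots,a_{in+n-1})$. Lemma~\ref{l:neutral} and the chain rule, applied to $Q_0,\alpha_0,Q_1,\dots,\alpha_{M-1},Q_M$ given $\cF_0$, yield
\[
Mnh\le H(Q_0)+M\,H(\alpha_0\mid Q_0)+M\,H(Q_1\mid Q_0,\cF_n).
\]
Let $t_1\ge\dots\ge t_d$ be the singular values of $A^{(n)}$. Given $Q_0$ and $\cF_n$, the point $x_n$ lies in $T_{a_{n-1}}\cdots T_{a_0}(V\cap Q_0)$. This set is contained in a $k$-dimensional ellipsoid with semi-axes at most $t_i\operatorname{diam}Q_0$, $i\le k$. It therefore meets at most $c\prod_{i\le k}\max(1,t_i)$ cubes, where $c$ depends only on $d$. Letting $M\to\infty$ we get
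\[
nh\le H(\alpha_0\mid Q_0)+\log c+\sum_{i\le k}\int\log^+t_i\,dP.
\]
Since $\alpha_0$ is a Borel function of $x_0$, the first term tends to $0$ as the grid is refined. Now divide by $n$ and let $n\to\infty$, recalling that $k\le u$.
\end{proof}

\begin{proposition}\label{p:threshold}
If $u\ge1$ and $h>\chi_1+\dots+\chi_{u-1}$, then $V=U$. In particular, $\mu$ is liftable to the Hofbauer tower if
\begin{equation}\label{e:threshold}
\chi_d>0\quad\text{and}\quad h_\mu(T)>\chi_1+\dots+\chi_{d-1}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{l:ruelle} gives $k=u$. If $\chi_d>0$, then $U=\R^d$, and $\cZ$ generates modulo $\mu$ by \eqref{e:shrink}, so $h=h_\mu(T)$. Apply Proposition~\ref{p:slice} and Lemma~\ref{l:lift}.
\end{proof}

\subsection{Constant densities on the slices}
We keep the notation of Section~\ref{ss:sliced}. An ergodic measure \emph{satisfies the entropy formula} if $h=\chi_1+\dots+\chi_u$.

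\begin{lemma}\label{l:ac}
Almost every ergodic component of an absolutely continuous invariant measure $\mu$ satisfies the entropy formula.
\end{lemma}

\begin{proof}
The cylinder $Z_{a_0\cdots a_n}$ and its image under $T^n$ both lie in $X$. So its width in the $i$-th singular direction of $A^{(n)}$ is at most $\operatorname{diam}X/\max(1,t_i)$, and
\[
\operatorname{Leb}(Z_{a_0\cdots a_n})\le(\operatorname{diam}X)^d\Big/\prod_{i\le d}\max(1,t_i).
\]
The quotients $\mu(Z_{a_0\cdots a_n})/\operatorname{Leb}(Z_{a_0\cdots a_n})$ form a non-negative martingale for Lebesgue measure, so they stay bounded almost everywhere. By the Shannon--McMillan--Breiman theorem, $-\frac1n\log\mu(Z_{a_0\cdots a_n})$ converges almost surely to the entropy $h$ of the ergodic component of $x_0$. Hence $h\ge\chi_1+\dots+\chi_u$ for almost every component. Lemma~\ref{l:ruelle} gives the reverse inequality.
\end{proof}

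\begin{proposition}\label{p:volume}
An ergodic measure satisfies the entropy formula if and only if $V=U$ and the conditional law of $x_0$ given $\cF_1$ is $m_{S_0}$. In that case
\begin{equation}\label{e:S}
S(\omega)=U(\omega)\cap\bigcap_{n\ge0}D_n(\omega)
\end{equation}
is a Markov lift.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:ruelle} the entropy formula implies $V=U$, so we assume this equality. The map $T^n$ sends $S_0\cap Z_{a_0\cdots a_n}$ affinely onto $S_n$. Thus
\[
p_n:=m_{S_0}(Z_{a_0\cdots a_n})=\frac{|S_n|}{|S_0|\,|\det(A^{(n)}|_{E^u})|}.
\]
As $p_1\le1$, the function $\log|S_1|-\log|S_0|$ is bounded above. Its Birkhoff averages telescope and tend to $0$ in probability. By the ergodic theorem it is integrable with integral $0$. Hence
\[
-\int\log p_n\,dP=n(\chi_1+\dots+\chi_u).
\]

Let $\lambda_\omega$ be the conditional law of $x_0$ given $\cF_1$. Lemma~\ref{l:neutral} gives $-\int\log\lambda_\omega(Z_{a_0\cdots a_n})\,dP=nh$. Since $S_0$ is $\cF_1$-measurable, subtraction yields
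\[
\int\sum_{w=w_0\cdots w_n}\lambda_\omega(Z_w)\log\frac{\lambda_\omega(Z_w)}{m_{S_0}(Z_w)}\,dP=n(\chi_1+\dots+\chi_u-h).
\]
The integrand is non-negative and vanishes only when the two probability vectors coincide. So the entropy formula holds if and only if $\lambda_\omega$ and $m_{S_0}$ almost surely agree on all cylinders.

Suppose that they do. Both are carried by $U(\omega)$, so the integrals of a continuous function $f$ against them differ by at most $\sum_w\lambda_\omega(Z_w)\operatorname{osc}(f,U(\omega)\cap Z_w)$. This tends to $0$ by \eqref{e:shrink}, and thus $\lambda_\omega=m_{S_0}$. The last assertion holds because every $S_n$ with $n\le0$ is $\cF_1$-measurable.
\end{proof}

\subsection{The natural extension}
Now let $\mu$ be an invariant measure with a Markov lift, in either setting. Ergodicity is not assumed. Let $\eta$ be the law of $S_0$. The pair $(x_0,S_0)$ determines $S_n$ for all $n\ge0$, and given $S_0$ it is independent of $(S_n)_{n<0}$. So $(S_n)$ is a stationary Markov chain. Its backward transition probabilities are
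\[
q(S,S')=P(S_{-1}=S\mid S_0=S'),
\]
where $S$ runs through the countably many predecessors of $S'$.

Call $S$ \emph{rigid} if the conditional law of $(S_n)_{n<0}$ given $S_0=S$ is a point mass. Over such an $S$ there is nothing left to record, and we add no dimension. The \emph{rug} of $S$ is
\[
R_S=S\times\{0\}\ \text{ if $S$ is rigid},\qquad R_S=S\times[0,1)\ \text{ otherwise}.
\]
It carries the product $\nu_S$ of $m_S$ and the uniform probability on the second factor. Let $Y$ be the disjoint union of the rugs and let $\nu=\int\nu_S\,d\eta(S)$. For $S\to S'$ put
\[
\phi_{S,S'}(y)=q(S,S')\,y+\sum_{S''\to S',\ S''<S}q(S'',S').
\]
If $x\in S$ and $Tx\in Z_j$, put $S'=TS\cap Z_j$ and
\[
F(x,y,S)=\big(Tx,\ \phi_{S,S'}(y),\ S'\big).
\]
This defines $F$ almost everywhere. It cuts each rug into at most $N$ parts and sends each part onto a strip running all the way across another rug. For piecewise affine $T$, it is affine on each part.

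\begin{remark}\label{r:heights}
For reduced levels put $\rho(D)=\eta(D)/m(D)$. If $D\subset Z_j$ and $D\to D'$, the forward transition probability is $m(D')/(s_jm(D))$, and so $q(D,D')=\rho(D)/(s_j\rho(D'))$. After each non-rigid rug is stretched to height $\rho(D)$, the vertical contraction becomes $1/s_j$ and $F$ is the map of \cite{BK}. The same computation applies to slices of dimension $d$, with $s_j=|\det A_j|$.
\end{remark}

\begin{lemma}\label{l:iso}
There is an isomorphism from $(\Omega,P,\sigma)$ to $(Y,\nu,F)$ of the form $\Psi(\omega)=(x_0,y(\omega),S_0)$.
\end{lemma}

\begin{proof}
Write $\phi_n=\phi_{S_n,S_{n+1}}$ and $I_n(\omega)=\phi_{-1}\circ\dots\circ\phi_{-n}([0,1))$. These intervals are nested. Let $y(\omega)$ be the limit of their left endpoints. Then $y(\sigma\omega)=\phi_0(y(\omega))$, so $\Psi\circ\sigma=F\circ\Psi$.

Condition on $S_0$. As $(S_{-n},\dots,S_{-1})$ varies, the intervals $I_n$ partition $[0,1)$. Their length
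\[
|I_n|=\prod_{i=1}^nq(S_{-i},S_{-i+1})
\]
is the conditional probability of the corresponding path. If $S_0$ is rigid, then $y=0$ and $S_0$ determines $(S_n)_{n<0}$.

If $S_0$ is not rigid, then almost surely some factor of the product is less than $1$. Poincar\'e recurrence, applied to the events $\{q(S_0,S_1)<1-1/l\}$ for $l\ge2$, shows that $|I_n|\to0$. A uniformly chosen point of $I_n$ is uniformly distributed on $[0,1)$ and converges to $y$. So $y$ is uniformly distributed given $S_0$. In particular it almost surely avoids the countably many endpoints, and therefore determines $(S_n)_{n<0}$.

In both cases $x_0$ has conditional law $m_{S_0}$ given $S_0$ and $y$, so $\Psi_*P=\nu$. Moreover $\Psi(\omega)$ almost surely determines $x_0$ and the symbols $a_n$, $n<0$. These determine $\omega$, because $T$ is injective on each piece. A measure preserving map between standard probability spaces that is almost everywhere injective is an isomorphism.
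\end{proof}

We can now state the main result.

\begin{theorem}\label{t:main}
Let $\mu$ be a $T$-invariant probability measure. In each of the following cases $\mu$ has a Markov lift, and $(Y,\nu,F)$ is the natural extension of $(X,\mu,T)$ with factor map $(x,y,S)\mapsto x$.
\begin{itemize}
\item[(a)] The map $T$ is piecewise affine and $\mu$ is absolutely continuous with respect to Lebesgue measure. More generally, it suffices that almost every ergodic component of $\mu$ satisfies the entropy formula. The rugs lie over the slices \eqref{e:S}.
\item[(b)] The map $T$ is piecewise affine, $\mu$ is ergodic and satisfies \eqref{e:threshold}, and $\mu\ll m$ for a reference measure $m$.
\item[(c)] There is a reference measure $m$ such that either $\mu\ll m$ and $\mu$ is liftable, or $m$ is liftable and $\mu$ is the projection of the limit.
\end{itemize}
In {\rm(b)} and {\rm(c)} the rugs lie over the levels of the reduced tower.
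\end{theorem}

\begin{proof}
By Lemma~\ref{l:iso} it is enough to find a Markov lift. In case (a), Lemma~\ref{l:ac} and Proposition~\ref{p:volume} show that \eqref{e:S} is a Markov lift for almost every ergodic component. Formula \eqref{e:S} does not depend on the measure, and the Markov condition says that
\[
\int f(x_0)\,\Phi\,dP=\int\Big(\int f\,dm_{S_0}\Big)\Phi\,dP
\]
for all bounded Borel $f$ and all bounded Borel functions $\Phi$ of $(S_n)_{n\le0}$. This is linear in $P$, so it holds for $\mu$ as well.

Case (c) is Proposition~\ref{p:ref}. In case (b), Proposition~\ref{p:threshold} and Lemma~\ref{l:lift} show that $D_n$ is eventually constant. It is then eventually constant modulo $m$, and (c) applies.
\end{proof}

Case (c) is \cite[Theorem 2]{BK} without the assumptions of ergodicity and negligible boundaries. The next statement tells when slicing is needed in case (a).

\begin{corollary}\label{c:iff}
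Let $\mu$ be an ergodic absolutely continuous invariant measure of a piecewise affine map. If $\chi_d>0$, then $\mu$ is liftable and its slices are whole levels. If Lebesgue measure satisfies {\rm(c3)}, then $\chi_d>0$ is also necessary for liftability, even to the reduced tower.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{l:ac} and Proposition~\ref{p:threshold}. For the second, normalised Lebesgue measure is a reference measure, with $s_j=|\det A_j|$. By Lemma~\ref{l:neutral},
\[
H(a_1,\dots,a_n\mid\cF_1)=nh=H(a_1,\dots,a_n\mid\cP_1).
\]
Hence $(a_n)_{n\ge0}$ has the same conditional law given $\cF_1$ as given $\cP_1$. By (c3) the same is true of $x_0$. This law is carried by $U(\omega)$. If $\mu$ is liftable, it is also absolutely continuous in $\R^d$, by Proposition~\ref{p:ref}(i). So $u=d$.
\end{proof}

\begin{remark}
Theorem~\ref{t:main} starts from an invariant measure. An absolutely continuous one need not exist; see \cite[Example 2]{BK}. For a singular, non-liftable measure satisfying (c3) and (c4), Proposition~\ref{p:slice} still gives a lift to the sliced tower. We do not know whether $(S_n)$ is then always a Markov chain.
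\end{remark}

\section{Bernoulli-like properties}\label{s:bern}

The Markov structure gives the usual consequences of uniform expansion under the sole assumption that the exponents are positive.

\begin{proposition}
In case {\rm(a)} of Theorem~\ref{t:main}, the map $F$ is isomorphic to the two-sided Markov shift $(S_n)_{n\in\Z}$. Suppose moreover that $\mu$ is ergodic and $\chi_d>0$. Then $\mu$ is equivalent to Lebesgue measure restricted to an open set, and for some $p\ge1$ the map $F^p$ has $p$ ergodic components, each of them Bernoulli.
\end{proposition}

\begin{proof}
The sequence $(S_n)$ determines $U$ and all the symbols. By \eqref{e:shrink} it determines $x_0$, and hence $\omega$. This gives the isomorphism.

If $\chi_d>0$, the slices are levels, so $\mu$ has density $\sum_D\eta(D)|D|^{-1}1_D$. The open set is the union of the interiors of the levels with $\eta(D)>0$.

The chain is now countable, stationary and ergodic, hence irreducible and positive recurrent. Let $p$ be its period. On each cyclic class the $p$-step chain converges to equilibrium in total variation. So the finite partition given by $(a_0,\dots,a_{p-1})$ is weak Bernoulli for $\sigma^p$ there, and it generates by \eqref{e:shrink}. An automorphism with a finite weak Bernoulli generator is Bernoulli \cite{FO}.
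\end{proof}

\section{Interval maps and their products}\label{s:int}

For $d=1$, condition \eqref{e:threshold} is Hofbauer's condition of positive entropy. The following example, in the spirit of \cite[Example 3]{BK}, shows that equality cannot be allowed in \eqref{e:threshold} in any dimension, even for reference measures.

\begin{ex}
Choose $t\in(0,\frac12)$ such that $I=[t,t+\frac12)$ carries a non-atomic Sturmian measure $\mu_1$ of the doubling map \cite{BS}. This measure is ergodic and has zero entropy. Define $f:[0,1)\to[0,1)$ by $f(x)=2x\bmod1$ on $I$ and $f(x)=x$ elsewhere, and cut $[0,1)$ at $t$, $\frac12$ and $t+\frac12$. Since $f$ is injective on $I$, the measure $\mu_1$ is a reference measure with $s_j=1$.

Injectivity also shows that distinct words of equal length in the two symbols of $I$ have disjoint levels. If $D_\infty=D$ with positive probability, then $(a_n)_{n\le0}$ is almost surely constant on that event. So there are arbitrarily long cylinders with measure bounded away from $0$, which is impossible for a non-atomic measure. Hence $\mu_1$ is liftable neither to the Hofbauer tower nor to the reduced tower.

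Now take the product of $f$ with $d-1$ doubling maps, and let $\mu=\mu_1\times\operatorname{Leb}$. This is an ergodic invariant reference measure. All its exponents equal $\log2$, and
\[
h_\mu(T)=(d-1)\log2=\chi_1+\dots+\chi_{d-1}.
\]
The levels are products, so $\mu$ is not liftable.
\end{ex}

\section{Further examples}\label{s:ex}

\subsection{A neutral direction}
For the map \eqref{e:basic} the slices are $[0,\frac12)\times\{y\}$ and $[\frac12,1)\times\{y\}$. Each has two predecessors, with $q=\frac12$, and $F$ is the product of the baker's map and the rotation. Rigid slices occur for invertible maps, but not only for those.

\begin{ex}
The two-to-one map
\[
T(x,y)=\big(2x,\ y+\min\{x,1-x\}\big)\pmod1
\]
preserves area, and its exponents are $\log2$ and $0$. Put $\epsilon_n=1$ if the first coordinate at time $n$ is less than $\frac12$, and $\epsilon_n=-1$ otherwise. The slope of $E^u$ is $\sum_{n\ge1}\epsilon_{-n}2^{-n}$. It almost surely determines all the $\epsilon_{-n}$, so $(x_0,S_0)$ determines the backward orbit. Since $(S_n)_{n<0}$ is independent of $x_0$ given $S_0$, almost every slice is rigid. Here the sliced tower itself is the natural extension.
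\end{ex}

\subsection{Fast approach to the boundary}
The last example has positive exponents but violates the integrability condition mentioned in the introduction.

\begin{ex}\label{ex:fast}
Let $\Delta=\{(v,z):0\le v<z<1\}$. Cut $\Delta$ into four half-size triangles, and let $g$ map each of them onto $\Delta$ by a homothety of ratio $\pm2$. Let $g'$ be the doubling map of the interval $[\frac12,1)$. On $[0,1)^3$ define
\[
T(v,z,y)=\begin{cases}
(v+z,\ z,\ y/2)&\text{if }v+z<1,\\
(v,\ z,\ 2y)&\text{if }v+z\ge1,\ y<\frac12,\\
\big(g(v+z-1,z),\ g'(y)\big)&\text{if }v+z\ge1,\ y\ge\frac12.
\end{cases}
\]
A point of $\Delta\times[\frac12,1)$ uses the first branch $n=\lceil(1-v)/z\rceil-1$ times, then the second $n$ times, and returns by the third. The return map is $(g\circ R)\times g'$, where $R$ is the first return map to $\Delta$ of the shear $(v,z)\mapsto(v+z\bmod1,\ z)$. It preserves volume.

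Since $\int_\Delta n\,dv\,dz<\infty$, spreading volume along the excursions gives an absolutely continuous invariant probability measure $\mu$. The linear part along an excursion is triangular with diagonal entries $\pm2$, so all exponents are positive. The sum of $|\log y|$ over an excursion is at least $n^2\log2$, and $\int_\Delta n^2\,dv\,dz=\infty$. Hence $\int|\log y|\,d\mu=\infty$, so the logarithm of the distance to the boundary of the partition is not integrable. Theorem~\ref{t:main}(a) nevertheless applies, with rugs over whole levels.
\end{ex}

\end{document}
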